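\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bbT}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{\mathrm{TV}}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Spatial mixing and the FK dynamics at a single scale]{A single-scale proof that spatial mixing implies optimal mixing of the random-cluster dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

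\begin{abstract}
Gheissari and Sinclair proved that the random-cluster dynamics on $N$ vertices mixes in $O(N\log N)$ steps on a $d$-dimensional torus under weak spatial mixing, and on a box under strong spatial mixing for its own boundary condition. Their proof rests on the multiscale space-time recursion of Martinelli and Olivieri.

We give a short proof of both implications that has no recursion over scales. It consists of one equilibrium inequality, which bounds the change in a conditional covariance when a single edge is released from the conditioning. Summing this inequality gives the monotone edge-count Poincar\'e inequality of Feng, Guo and Zhang with a constant independent of the volume. The proof needs only summable, rather than exponential, decay of the boundary influence.
\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G=(V,E)$ and parameters $p\in[0,1]$ and $q\ge1$, the \emph{random-cluster model} is the probability measure on $\{0,1\}^E$ given by
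\begin{equation}\label{eq:rc}
 \pi(\omega)\ \propto\ p^{|\omega|}(1-p)^{|E|-|\omega|}\,q^{k(\omega)}\,.
\end{equation}
An edge $e$ is \emph{open} if $\omega_e=1$, the number of open edges is $|\omega|$, and $k(\omega)$ counts the components into which the open edges divide $V$. A step of the \emph{FK dynamics} redraws a uniformly chosen edge $e$ from its conditional law given the others. Thus $e$ becomes open with probability
\begin{equation}\label{eq:update}
 \begin{cases}
 p & \text{if the other open edges connect the endpoints of $e$},\\
 \hat p:=\frac{p}{p+q(1-p)} & \text{if they do not}.
 \end{cases}
\end{equation}
This rule can depend on edges arbitrarily far from $e$, which obstructs the usual ways of passing from decay of correlations to rapid mixing. Gheissari and Sinclair~\cite{GS} nevertheless obtained the optimal mixing time from decay of correlations in every dimension. We reprove their result in both of its forms, Theorems~1.1 and~1.2 of~\cite{GS}. Their results on mixing within a phase are logically separate and are not treated here.

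\subsection{Weak spatial mixing}
\emph{Weak spatial mixing} (WSM) asks that the boundary condition of a box have an exponentially small effect on its central part; see Definition~\ref{def:wsm}. Throughout, $N=|V|$.

\begin{theorem}[{\cite[Theorem 1.1]{GS}}]\label{thm:wsm}
Let $d\ge2$ and $q\ge1$. At every $p$ where WSM holds, the FK dynamics on the torus $\bbT_n=(\mathbb Z/n\mathbb Z)^d$ mixes in $O(N\log N)$ steps.
\end{theorem}

The model for this statement is the theorem of Martinelli and Olivieri~\cite{MO} on attractive finite-range spin systems in infinite volume. Harel and Spinka~\cite[Section 5]{HS} extended that theorem to monotone models of infinite range, the random-cluster model among them.

\subsection{Strong spatial mixing}
For a box $\Lambda_n$ with boundary condition $\xi$, \emph{strong spatial mixing} (SSM) asks for the same decay around every edge, including those next to the boundary; see Definition~\ref{def:ssm}. Only the given $\xi$ enters the hypothesis.

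\begin{theorem}[{\cite[Theorem 1.2]{GS}}]\label{thm:ssm}
Let $d\ge2$ and $q\ge1$. At every $p$ where $\Lambda_n^\xi$ has SSM, the FK dynamics on $\Lambda_n^\xi$ mixes in $O(N\log N)$ steps.
\end{theorem}

To our knowledge, the existing proofs at this level of generality all follow the scheme of~\cite{MO}. This is true of~\cite{HS,GS} and of the later adaptation in~\cite{SS}. The scheme has three stages. First, the dynamics is coupled with auxiliary stationary chains in wired and free boxes. This gives a quadratic recurrence of the form
\begin{equation}\label{eq:MO}
 a_{2k}\le Cr^d a_k^2+C\exp(-r/C)
\end{equation}
for the probability $a_k$ of a disagreement at space-time scale $k$. Second, a separate argument finds a scale at which $a_k$ is small. Third, the recurrence is solved by induction over scales, with $r$ tuned at each one. Single-scale proofs are known for nearest-neighbor spin systems~\cite{DSVW,MS}, but they use the locality of the updates and assume SSM uniformly over boundary conditions.

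\subsection{A single-scale argument}
Our proof uses none of these three stages. Fix an increasing function $f$, and let $c_A(e)$ be the average covariance of $f$ and $\omega_e$ given the edges outside $A$. Let $\delta_A(e)$ be the largest effect that those edges can have on the probability that $e$ is open. The FKG inequality gives, in a few lines,
\begin{equation}\label{eq:intro-key}
 c_{A\cup\{g\}}(e)\ \le\ c_A(e)+\delta_A(e)\,c_{A\cup\{g\}}(g)\,.
\end{equation}
We use~\eqref{eq:intro-key} to pass from $A=\{e\}$ to $A=E$. Within a fixed distance of $e$, each added edge costs a factor of at most $q$. Beyond that distance the coefficients $\delta_A(e)$ sum to at most $\frac12$, so the error can be absorbed. The outcome is
\begin{equation}\label{eq:intro-poincare}
 \sum_{e}c_E(e)\le K\sum_e c_{\{e\}}(e)\,,
\end{equation}
with $K$ independent of the volume. This implies that the expected number of disagreements between the chains started from the two extremal configurations shrinks by a factor $1-1/(K|E|)$ at every step. The argument also gives explicit constants and works under a weaker hypothesis (Remark~\ref{rem:summable}).

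The idea of deducing mixing from~\eqref{eq:intro-poincare} is due to Feng, Guo and Zhang~\cite{FGZ}, who call it a \emph{monotone edge-count Poincar\'e inequality}. They prove it for $q=2$ on arbitrary graphs, with $K=2|V|$, by means of even subgraphs. Their short deduction is reproduced in Section~\ref{subsec:contraction}. Like the censoring inequality of Peres and Winkler~\cite{PW}, it exploits the fact that heat-bath updates preserve increasing densities. Our contribution is the derivation of~\eqref{eq:intro-poincare} from spatial mixing through~\eqref{eq:intro-key}.

That derivation has antecedents too. Releasing coordinates one at a time is the martingale method of Lu and Yau~\cite{LY}. Our use of monotonicity to bound the increments by unconditional covariances is close in spirit to the decision-tree inequality of Duminil-Copin, Raoufi and Tassion~\cite{DRT}. The absorption step is familiar from finite-size criteria such as Simon's~\cite{Simon}.

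\section{Preliminaries and notation}\label{sec:prelim}
The textbook facts collected here are the only outside input to the proof; see~\cite{Grimmett}.

\subsection{Boxes and boundary conditions}
Let $\Lambda_n=[-\frac n2,\frac n2]^d\cap\mathbb Z^d$, with nearest-neighbor edges. A \emph{boundary condition} $\xi$ is a partition of its boundary vertices. The measure $\pi_{\Lambda_n^\xi}$ and its dynamics are defined by~\eqref{eq:rc} and~\eqref{eq:update} after each class of $\xi$ is merged into one vertex. The \emph{wired} condition $\one$ has a single class, and the \emph{free} condition $\zero$ has only singletons. The same two symbols denote the all-open and all-closed configurations.

When a box sits inside a torus, conditioning on the edges outside it leaves a random-cluster measure on the box with some boundary condition. Every such measure lies stochastically between the free and wired ones~\cite[Lemmas 4.13 and 4.14]{Grimmett}.

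\subsection{Monotonicity and boundary influence}
Let $0<p<1$, so that $\pi$ has full support. We write $\E$ and $\Cov$ for expectation and covariance under $\pi$. For $A\subseteq E$, we write $\E_A$ and $\Cov_A$ for their conditional versions given the edges \emph{outside} $A$. Since $q\ge1$, monotonicity in the conditioning and the FKG inequality~\cite[Section 2.2 and Theorem 3.8]{Grimmett} state that, for all $A$ and all increasing functions $f,h$,
\begin{equation}\label{eq:fkg}
 \E_Af\ \text{ is increasing}\qquad\text{and}\qquad \Cov_A(f,h)\ge0\,.
\end{equation}

Define the \emph{boundary influence}
\[
 \delta_A(e):=\max\E_A\omega_e-\min\E_A\omega_e=(\E_A\omega_e)(\one)-(\E_A\omega_e)(\zero)\,.
\]
Averaging cannot increase the oscillation of a function, so $\delta_A(e)$ is non-increasing in $A$. In particular, by~\eqref{eq:update} and $\hat p\ge p/q$,
\begin{equation}\label{eq:trivial}
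 \delta_A(e)\le\delta_{\{e\}}(e)\le p-\hat p\le 1-1/q\qquad\text{whenever }e\in A\,.
\end{equation}

\subsection{The FK dynamics}
The transition operator is $P=|E|^{-1}\sum_{e}\E_{\{e\}}$. It is self-adjoint in $L^2(\pi)$, and by~\eqref{eq:fkg} it preserves increasing functions. The mixing time $\tmix(\varepsilon)$ is the least $t$ with $\max_\omega\|P^t(\omega,\cdot)-\pi\|_\tv\le\varepsilon$, where $\varepsilon=1/4$ by default. In continuous time each edge is updated at rate one, and we write $\tmix^{\mathrm{cont}}(\varepsilon)$.

Run the chains $X_t^\omega$ from all initial states $\omega$ with the same edge choices, using a common uniform variable to decide each update. Since $\hat p\le p$, this \emph{grand coupling} keeps every chain, including a stationary one, between $X_t^\zero$ and $X_t^\one$. Hence, with $S(\omega):=|\omega|$,
\begin{equation}\label{eq:coupling}
 \max_\omega\|P^t(\omega,\cdot)-\pi\|_\tv\le\mathbb P(X_t^\one\ne X_t^\zero)\le P^tS(\one)-P^tS(\zero)\,.
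\end{equation}

\section{From spatial to temporal mixing}\label{sec:proof}
We first give the two hypotheses, as they are defined in~\cite{GS}, and a quantitative form of the theorems.

\begin{definition}\label{def:wsm}
\emph{WSM holds with constant $C$} if, for all $r$, the marginals of $\pi_{\Lambda_r^\one}$ and $\pi_{\Lambda_r^\zero}$ on the edges of $\Lambda_{r/2}$ are within total variation distance $C\exp(-r/C)$.
\end{definition}

For an edge $e$ of $\Lambda_n$, let $B_{m,e}$ be the set of edges of $\Lambda_n$ with both endpoints within $\ell_\infty$ distance $m$ of $e$.

\begin{definition}\label{def:ssm}
\emph{$\Lambda_n^\xi$ has SSM with constant $C$} if the following holds for all edges $e$ and all $m\le n/2$. Condition $\pi_{\Lambda_n^\xi}$ on the edges outside $B_{m,e}$ being all open, or on their being all closed. Then the two resulting marginals on $B_{m/2,e}$ are within total variation distance $C\exp(-m/C)$.
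\end{definition}

\noindent{\bf Theorems~\ref{thm:wsm} and~\ref{thm:ssm} [formal].}
{\it For all $d\ge2$, $q\ge1$ and $C>0$ there is $K=K(d,q,C)$ with the following property. Let $p\in[0,1]$ and $n\ge3$. Consider either $\bbT_n$, assuming WSM with constant $C$, or $\Lambda_n^\xi$, assuming that it has SSM with constant $C$. Then for all $\varepsilon\in(0,1)$,}
\begin{equation}\label{eq:main}
 \tmix(\varepsilon)\le\big\lceil K|E|\log(|E|/\varepsilon)\big\rceil
 \qquad\text{and}\qquad
 \tmix^{\mathrm{cont}}(\varepsilon)\le K\log(|E|/\varepsilon)\,.
\end{equation}

As $|E|\le dN$, these bounds are $O(N\log N)$ and $O(\log N)$. If $p\in\{0,1\}$, the chain is stationary once every edge has been updated, and a union bound gives~\eqref{eq:main} with $K=1$. From now on $0<p<1$.

\subsection{Releasing a single edge}\label{subsec:one-edge}
Fix an increasing function $f$, and set
\begin{equation}\label{eq:c}
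 c_A(e):=\E\big[\Cov_A(f,\omega_e)\big]=\E\big[f\,(\omega_e-\E_A\omega_e)\big]\,.
\end{equation}
Then $c_E(e)=\Cov(f,\omega_e)$ and $c_E(e)-c_A(e)=\Cov(f,\E_A\omega_e)$. So~\eqref{eq:fkg} gives
\begin{equation}\label{eq:c-bounds}
 0\le c_A(e)\le c_E(e)\,.
\end{equation}

\begin{lemma}\label{lem:key}
Let $A'=A\cup\{g\}$ with $g\notin A$. For every edge $e$,
\[
 c_{A'}(e)\le c_A(e)+\delta_A(e)\,c_{A'}(g)\,.
\]
\end{lemma}

\begin{proof}
Since $\omega_g\in\{0,1\}$, we can write $\E_A\omega_e=a+D\,\omega_g$, where the functions $a$ and $D$ depend only on the edges outside $A'$. Being a difference of two values of $\E_A\omega_e$, the function $D$ is at most $\delta_A(e)$. Applying $\E_{A'}$ gives $\E_{A'}\omega_e=a+D\,\E_{A'}\omega_g$. Therefore, by~\eqref{eq:c},
\[
 c_{A'}(e)-c_A(e)=\E\big[fD\,(\omega_g-\E_{A'}\omega_g)\big]
 =\E\big[D\Cov_{A'}(f,\omega_g)\big]\le\delta_A(e)\,c_{A'}(g)\,,
\]
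where the last step uses $\Cov_{A'}(f,\omega_g)\ge0$.
\end{proof}

\begin{corollary}\label{cor:local}
If $e\in A$, then $c_A(e)\le q^{|A|}\sum_{g\in A}c_{\{g\}}(g)$.
\end{corollary}

\begin{proof}
We induct on $|A|$, the case $|A|=1$ being clear. For $|A|\ge2$, it is enough to treat an edge $e$ that maximizes $c_A(\cdot)$ over $A$. Take any other $g\in A$. Lemma~\ref{lem:key}, the bound~\eqref{eq:trivial} and maximality give
\[
 c_A(e)\le c_{A\setminus\{g\}}(e)+(1-1/q)\,c_A(e)\,.
\]
Thus $c_A(e)\le q\,c_{A\setminus\{g\}}(e)$, and the inductive hypothesis applies.
\end{proof}

\subsection{Covariance with the number of open edges}\label{subsec:sum}
On the box or the torus, let $\rho(e,g)=\rho(g,e)$ be the least $\ell_\infty$ distance between an endpoint of $e$ and an endpoint of $g$. For integers $r\ge0$, define
\[
 U_r(e):=\{g:\rho(e,g)<r\}\,,\qquad
 s(r):=\max_e|\{g:\rho(e,g)=r\}|\,,\qquad
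 \delta(r):=\max_e\delta_{U_r(e)}(e)\,.
\]

\begin{proposition}\label{prop:poincare}
Suppose that the integer $R\ge1$ satisfies
\begin{equation}\label{eq:criterion}
 \sum_{r\ge R}s(r)\,\delta(r)\le\tfrac12\,.
\end{equation}
Let $L\ge\max_e|U_R(e)|$ and $K=2Lq^L$. Then, for every increasing $f$,
\[
 \Cov(f,S)\le K\sum_{g\in E}c_{\{g\}}(g)\,.
\]
\end{proposition}

\begin{proof}
Fix $e$, and enlarge $U_R(e)$ to $E$ one edge at a time, in order of distance from $e$. When an edge $g$ at distance $r$ is added, the current set contains $U_r(e)$. By Lemma~\ref{lem:key} and~\eqref{eq:c-bounds}, this step increases $c_{\,\cdot}(e)$ by at most $\delta(r)\,c_E(g)$. Bounding the initial value $c_{U_R(e)}(e)$ by Corollary~\ref{cor:local}, we get
\[
 c_E(e)\le q^L\sum_{g:\,\rho(e,g)<R}c_{\{g\}}(g)+\sum_{r\ge R}\delta(r)\sum_{g:\,\rho(e,g)=r}c_E(g)\,.
\]
Now sum over $e$. All terms are non-negative, $\rho$ is symmetric, and $\sum_e c_E(e)=\Cov(f,S)$. Hence, by~\eqref{eq:criterion},
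\[
 \Cov(f,S)\le Lq^L\sum_{g}c_{\{g\}}(g)+\tfrac12\Cov(f,S)\,.\qedhere
\]
\end{proof}

\subsection{Exponential decay of the number of disagreements}\label{subsec:contraction}
The next step is the argument of~\cite{FGZ}, with the two extremal chains handled together.

\begin{corollary}\label{cor:mixing}
If~\eqref{eq:criterion} holds, then so does~\eqref{eq:main}, with $K=2Lq^L$.
\end{corollary}

\begin{proof}
We have $S-PS=|E|^{-1}\sum_g(\omega_g-\E_{\{g\}}\omega_g)$. For increasing $f$, self-adjointness, the identity~\eqref{eq:c} and Proposition~\ref{prop:poincare} therefore give
\[
 \Cov(Pf,S)=\Cov(f,S)-\frac1{|E|}\sum_g c_{\{g\}}(g)\le\Big(1-\frac1{K|E|}\Big)\Cov(f,S)\,.
\]
Since $Pf$ is again increasing, this can be iterated. Let $f$ equal $1/\pi(\one)$ at $\one$, equal $-1/\pi(\zero)$ at $\zero$, and vanish elsewhere. This function is increasing, has mean zero, and satisfies $\Cov(f,S)=|E|$. So
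\[
 P^tS(\one)-P^tS(\zero)=\E[f\,P^tS]=\Cov(P^tf,S)\le|E|\Big(1-\frac1{K|E|}\Big)^t\,.
\]
With~\eqref{eq:coupling}, this proves the first bound in~\eqref{eq:main}. By time $t$, the continuous-time chain has made a Poisson number of steps with mean $|E|t$. Averaging over that number bounds its distance to $\pi$ by $|E|\exp(-t/K)$, which proves the second.
\end{proof}

\subsection{Fast mixing on the box and on the torus}
It remains to check~\eqref{eq:criterion}. An $\ell_\infty$ sphere of radius $r$ has at most $2d(2r+1)^{d-1}$ vertices, each lying on at most $2d$ edges. Hence, on both graphs,
\[
 s(r)\le\bar s(r):=8d^2(2r+1)^{d-1}\,.
\]
Choose $R=R(d,C)\ge4$ such that $\sum_{r\ge R}\bar s(r)\,C\exp(-\lfloor r/2\rfloor/C)\le\frac12$, and put $L=\sum_{0\le r<R}\bar s(r)$. Then $K=2Lq^L$ depends only on $d,q,C$. By Corollary~\ref{cor:mixing}, both theorems follow once we show that
\begin{equation}\label{eq:decay}
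 \delta(r)\le C\exp(-\lfloor r/2\rfloor/C)\qquad\text{for all $r\ge4$ with $s(r)>0$}\,.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ssm}}]
If $s(r)>0$ then $r\le n$, so $m:=\lfloor r/2\rfloor\le n/2$. For every edge $e$ we have $e\in B_{m/2,e}$ and $B_{m,e}\subseteq U_r(e)$. Thus SSM gives $\delta_{U_r(e)}(e)\le\delta_{B_{m,e}}(e)\le C\exp(-m/C)$, which is~\eqref{eq:decay}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:wsm}}]
Let $r\ge4$ and $s(r)>0$, so that $r\le n/2$. For every edge $e$, the torus then contains a copy of $\Lambda_r$ centered at an endpoint of $e$. Its edge set $A$ lies in $U_r(e)$, and $e$ is an edge of the concentric copy of $\Lambda_{r/2}$. Whatever the configuration outside $A$, the conditional law on $A$ lies between the free and wired measures. Thus WSM gives
\[
 \delta_{U_r(e)}(e)\le\delta_A(e)\le\pi_{\Lambda_r^\one}(\omega_e=1)-\pi_{\Lambda_r^\zero}(\omega_e=1)\le C\exp(-r/C)\,,
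\]
which implies~\eqref{eq:decay}.
\end{proof}

\begin{remark}\label{rem:summable}
Exponential decay served only to choose $R$. The bounds~\eqref{eq:main} hold, with $K$ independent of $n$, whenever $\delta(r)\le\psi(r)$ for a fixed sequence $\psi$ with $\sum_r r^{d-1}\psi(r)<\infty$. For example, decay like $r^{-\alpha}$ with $\alpha>d$ is enough. If this error term is put into~\eqref{eq:MO}, optimizing over $r$ gives only $a_{2k}=O(a_k^{2\alpha/(\alpha+d)})$. The exponent is less than $2$, so iteration does not yield exponential decay in time.
\end{remark}

\begin{remark}
Sections~\ref{subsec:one-edge}--\ref{subsec:contraction} use neither the geometry of the lattice nor the formula~\eqref{eq:rc}. They apply to the heat-bath dynamics of any fully supported measure on $\{0,1\}^E$ that satisfies~\eqref{eq:fkg}, and to any symmetric $\rho:E\times E\to\mathbb Z_{\ge0}$ that vanishes on the diagonal. One only replaces $q$ by $(1-\max_e\delta_{\{e\}}(e))^{-1}$.
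\end{remark}

\end{document}
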